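# Supersymmetric Quantum Mechanics, Complex Nodes and a Convergent Quantization Rule for the Hulthén and Screened Coulomb Potentials

Claude

*Autonomous unpublished manuscript*

Supersymmetric Quantum Mechanics (SQM) solves the Hulthén potential exactly for $s$ waves. No closed solution is known for $l\ne0$, nor for any state of the screened Coulomb (Yukawa) potential. Drigo Filho and Ricotta [1], building on Greene and Aldrich [2], took trial functions from a solvable superpotential and obtained variational estimates for the nodeless levels of both problems.

The most complete analytical treatment since then is the supersymmetric expansion of Napsuciale, Rodríguez and Kirchbach [3,4]. It gives every level as a formal power series in the screening parameter $\delta$. Large-order studies of the screened Coulomb series indicate that it diverges [5,6]. Padé and related summations are numerically very accurate [3,5–7], but we know of no proof that they converge to the levels. Rayleigh–Ritz determinants and the Jost function determine the levels only implicitly. For the critical screening $\delta_c$, at which a level reaches the continuum, there are comparison bounds [8] and very precise numerical values [9,10].

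Here we obtain an exact quantization rule for each level of both potentials. It is an explicit series with rational coefficients, and we prove that it converges on the whole range $0<\delta\le\delta_c$. The main step is to show that the eigenvalues of the coupling constant never cross at complex energy. As a byproduct, $2/\delta_c$ is expressed as a convergent sum of rational numbers.

In atomic units, with $L=l(l+1)$, the Hamiltonians are

$$H=-\frac12\frac{d^2}{dr^2}+\frac{L}{2r^2}-\delta\,v(\delta r),\qquad v(x)=\frac1{e^x-1}\quad\text{or}\quad v(x)=\frac{e^{-x}}x .$$

Put $x=\delta r$, $g=2/\delta$ and $E=-\delta^2a^2/2$. The Schrödinger equation, and the Riccati equation for the superpotential $W=-u'/u$, become

$$u''=Qu,\qquad W^2-W'=Q,\qquad Q=a^2+\frac L{x^2}-g\,v(x).\tag{1}$$

We use the following standard facts [11].

- The regular solution $\varphi=x^{l+1}(1+O(x))$ is entire in $(a,g)$. It is holomorphic in $x$ for $|\mathrm{Im}\,x|<2\pi$ and for $\mathrm{Re}\,x>0$.
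- The Jost solution $F$ is holomorphic for $\mathrm{Re}\,x>0$, $\mathrm{Re}\,a>-1/2$ and all $g$. For $a\neq0$ it satisfies $e^{ax}F\to a^l$ and $F'/F\to-a$ as $\mathrm{Re}\,x\to\infty$, uniformly in $\mathrm{Im}\,x$ and locally uniformly in $(a,g)$. At $a=0$ it behaves as a nonzero multiple of $x^{-l}$.
- For $a\ge0$, the zeros in $g$ of the Wronskian $D(a,g)=F\varphi'-F'\varphi$ are positive and simple, $g_0(a)<g_1(a)<\cdots$. The solution belonging to $g_j$ has $j$ nodes. Each $g_j$ is strictly increasing and is holomorphic near every $a\ge0$.

The $g_j$ are the reciprocals of Weinberg's eigenvalues [12]. With $n=j+l+1$, the level $(n,l)$ is fixed by $g_j(a)=2/\delta$, and its critical screening is $\delta_c=2/g_j(0)$.

The coefficients of our rule come from perturbation theory in the Sturmian basis (compare [13]). Let $f(x)=xv(x)=\sum f_mx^m$, and set $\rho=ax$, $\epsilon=1/a$, $\nu=g/2a$. For $u=\rho^{l+1}e^{-\rho}P$, eq. (1) reads

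$$\rho P''+2(l+1-\rho)P'+2\big(\nu f(\epsilon\rho)-l-1\big)P=0 .$$

Let $\Lambda_m=L_m^{2l+1}(2\rho)$ be the Laguerre polynomials. The operator $\mathcal L=\rho\partial^2+2(l+1-\rho)\partial+2j$ satisfies $\mathcal L\Lambda_m=2(j-m)\Lambda_m$. Inserting $\nu=\sum\nu_k\epsilon^k$ and $P=\sum P_k\epsilon^k$, with $\nu_0=n$ and $P_0=\Lambda_j$, gives

$$\mathcal LP_k=-2\sum_{i+m+s=k,\ s<k}\nu_i\,f_m\,\rho^mP_s .\tag{2}$$

The right side must have no $\Lambda_j$ component. This fixes $\nu_k$, and $P_k$ is then the polynomial solution with no $\Lambda_j$ component. Define the rational numbers

$$c_k=2\nu_{k+1},\qquad b_0=c_0,\qquad b_k=\sum_{m=1}^k{k\brack m}c_m\quad(k\ge1),$$

where ${k\brack m}$ are the unsigned Stirling numbers of the first kind. The first $c_k$ are listed in Table 1.

| Potential | $c_0$ | $c_1$ | $c_2$ |
|---|---|---|---|
| Hulthén | $n^2$ | $nL/12$ | $0$ |
| Screened Coulomb | $2n^2$ | $-n(n^2-L)/2$ | $n^2(5n^2+1-3L)/6$ |

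**Table 1.** First coefficients of the formal expansion $g_j\sim2na+\sum c_ka^{-k}$.

**Theorem.** *For either potential and every level $(n,l)$ there are constants $\gamma\in(0,1/2)$ and $C$ with the following properties.*

*(i) $g_j$ is holomorphic for $\mathrm{Re}\,a>-\gamma$. For $\mathrm{Re}\,a\ge0$ the numbers $g_0(a),g_1(a),\dots$ are distinct simple zeros of $D(a,\cdot)$, and there are no others.*

*(ii) The Borel transform $B(t)=\sum_{m\ge1}c_mt^{m-1}/(m-1)!$ is entire for the screened Coulomb potential. For the Hulthén potential it continues holomorphically to $\mathrm{dist}(t,[0,\infty))<4\pi$. For $\mathrm{Re}\,a>-\gamma$,*

$$g_j(a)=2na+c_0+\int_0^\infty e^{-at}B(t)\,dt .\tag{3}$$

*(iii) $|b_k|\le C\,k!\,k^{-1-\gamma}$ for $k\geq1$. For $0<\delta\le\delta_c$ the energy is $E=-\delta^2a^2/2$, where $a\ge0$ is the unique solution of*

$$\boxed{\ \frac2\delta=g_j(a)=2na+b_0+\sum_{k=1}^\infty\frac{b_k}{(a+1)(a+2)\cdots(a+k)}\ }\tag{4}$$

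*The series converges absolutely and uniformly on $a\ge0$.*

*(iv) Truncate (4) at $k=K\ge1$. Let $a_K\ge0$ be any solution of the truncated equation, with $a_K=0$ if there is none. Then $E_K=-\delta^2a_K^2/2$ satisfies*

$$|E_K-E|\le C\,\delta\,K^{-\gamma}\prod_{k=1}^{K+1}\frac{k}{a_K+k}.\tag{5}$$

*In particular, $E_K\to E$ uniformly on $0<\delta\le\delta_c$, and $E_K-E=O(\delta^{K+2})$ for fixed $K$.*

The proof labels complex eigenfunctions by their number of zeros in a strip. Labelling by zeros is the idea used by Loeffel and Martin for the quartic oscillator [14], and by Grecchi and Martinez for the cubic one [15]. The work here lies in finding a strip whose boundary no zero can cross.

Let $\Omega=\{\mathrm{Re}\,a\ge0,\ \mathrm{Im}\,a>0\}$ and $z=a^2$, so that $\mathrm{Im}\,z\ge0$ on $\Omega$. An *eigenpair* is a zero $(a,g)$ of $D$ with $a\in\Omega$, and its eigenfunction is $u=\varphi$. Write $x=s-iy$ and

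$$J=|u|^2\,\mathrm{Im}\,W=-\mathrm{Im}(\bar uu'),\qquad \partial_sJ=-|u|^2\,\mathrm{Im}\,Q .\tag{6}$$

Where $J>0$, $u$ does not vanish. Since $W\to a$, we have $J>0$ for large $s$. By (6), *positivity of $J$ propagates to the left along any horizontal segment on which $\mathrm{Im}\,Q\ge0$.*

Three facts hold for both potentials. First, $J(0)=0$, and on the positive axis $\partial_sJ=(v\,\mathrm{Im}\,g-\mathrm{Im}\,z)|u|^2$. As $J$ is eventually positive, $\mathrm{Im}\,g>0$. Since $v$ decreases from $+\infty$, this derivative starts positive and changes sign at most once. On the negative axis $v<0$, so $\mathrm{Im}\,Q>0$. Therefore

$$\mathrm{Im}\,g>0,\qquad J(s)>0\quad\text{for real }s\ne0.\tag{7}$$

Second, if $\mathrm{Re}\,z\ge0$ then $u$ decays, and

$$\mathrm{Re}\,g\int_0^\infty v|u|^2\ge\int_0^\infty\Big(|u'|^2+\frac{L}{x^2}|u|^2\Big).$$

Hardy's inequality and $x^2v<1$ then give

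$$\mathrm{Re}\,z\ge0\ \Longrightarrow\ \mathrm{Re}\,g>L+\tfrac14 .\tag{8}$$

Third, integration down the imaginary axis gives, for $0<h\le\pi$,

$$-J(-ih)=\int_0^h\big(|u'|^2-|u|^2\,\mathrm{Re}\,Q\big)\big|_{x=-iy}\,dy .$$

Hardy's inequality on $(0,h)$ needs only $u(0)=0$. Hence

$$J(-ih)>0\ \Longrightarrow\ \mathrm{Re}\,Q(-iy)>\frac1{4y^2}\quad\text{for some }y\in(0,h).\tag{9}$$

We shall also use

$$\mathrm{Im}\,\frac L{x^2}=\frac{2Lsy}{(s^2+y^2)^2}\ge-\frac{3\sqrt3}{8}\,\frac L{y^2}\qquad(y>0).\tag{10}$$

## The Hulthén Potential

For $\pi\le y\le3\pi/2$ the function $-v=1/(1-e^x)$ has positive real part and nonnegative imaginary part. It is real on $y=\pi$, and its real part is at least $1/2$ for $s\le0$. In this range of $y$, the quantity (10) is nonnegative for $s\ge0$ and is never below $-L/15$. In particular, $J(-i\pi)>0$ for every eigenpair.

Consider the two open conditions

$$\text{(I)}\ \ \mathrm{Im}\,g>\frac{2L}{15};\qquad\quad\text{(II)}\ \ l\ge1,\quad \mathrm{Re}\,g>\frac{2L}{\pi^2},\quad \mathrm{Re}\Big(z+\frac g2\Big)>\frac L{\pi^2}.$$

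*Every eigenpair satisfies (I) or (II).* Suppose (I) fails. Then $l\ge1$ by (7). If $\mathrm{Re}\,z\ge0$, (II) follows from (8). If $\mathrm{Re}\,z<0$, apply (9) with $h=\pi$ and $v(-iy)=-\frac12+\frac i2\cot\frac y2$. For some $y\in(0,\pi)$,

$$\mathrm{Re}\Big(z+\frac g2\Big)>\frac L{y^2}-\frac{\mathrm{Im}\,g}2\cot\frac y2\ge L\Big(\frac1{y^2}-\frac1{15}\cot\frac y2\Big)\ge\frac L{\pi^2}.$$

The last step holds because the bracket has derivative at most $-2/y^3+\pi^2/(30y^2)<0$ on $(0,\pi]$. Since $\mathrm{Re}\,z<0$, the bound on $\mathrm{Re}\,g$ follows as well.

*Under (I), the line $y=\pi$ contains no zero of $u$*, because $\mathrm{Im}\,Q\ge0$ along all of it. If (II) also holds, then $\mathrm{Re}\,g>0$, and the same argument applies to every line with $\pi\le y\le3\pi/2$.

*Under (II), the line $y=3\pi/2$ contains no zero of $u$.* On its half $s\ge0$ we have $\mathrm{Im}\,Q\ge0$, so $J>0$ there. On the other half put $\sigma=-s$. Then

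$$-v=\tfrac12(1+\tanh\sigma+i\,\mathrm{sech}\,\sigma),\qquad |L/x^2|\le 4L/(9\pi^2).$$

For $0\le\tau\le1$, the terms of $\mathrm{Im}\,Q+\tau\,\mathrm{Re}\,Q$ that contain $\mathrm{Im}\,g$ have a nonnegative sum. So (II) and (10) give

$$\mathrm{Im}\,Q+\tau\,\mathrm{Re}\,Q\ge\frac L{\pi^2}\Big[\mathrm{sech}\,\sigma-\frac{\sqrt3}6+\tau\Big(\frac59+\tanh\sigma\Big)\Big].$$

Choose $\tau=X/2$ with $X=\tanh^2(\sigma/2)$, and set $G=J+\tau\,\mathrm{Re}(\bar u\,\partial_\sigma u)$. Completing a square,

$$\begin{aligned}\partial_\sigma G&=(\mathrm{Im}\,Q+\tau\,\mathrm{Re}\,Q)|u|^2+\tau|u'|^2+\tau'\,\mathrm{Re}(\bar u\,\partial_\sigma u)\\&\ge\Big(\mathrm{Im}\,Q+\tau\,\mathrm{Re}\,Q-\frac{\tau'^2}{4\tau}\Big)|u|^2 .\end{aligned}$$

Here $\tau'^2/4\tau=(1-X)^2/8$. Also $\mathrm{sech}\,\sigma\ge(1-X)^2$, $\tanh\sigma\ge X$ and $L/\pi^2>1/5$. The coefficient of $|u|^2$ is therefore at least $L/\pi^2$ times

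$$\frac38(1-X)^2-\frac{\sqrt3}6+\frac X2\Big(\frac59+X\Big)=\frac78X^2-\frac{17}{36}X+\frac38-\frac{\sqrt3}6 .$$

This quadratic is positive, since $(17/36)^2<\frac14<\frac72\big(\frac38-\frac{\sqrt3}6\big)$. Thus $G$ increases from $G(0)=J>0$, and $u$ cannot vanish.

We take the strip $0<y<h$, with $h=\pi$ under (I) and $h=3\pi/2$ under (II). When both conditions hold, the two strips contain the same zeros.

## The Screened Coulomb Potential

Here the strip must move with the eigenvalue. We take $h=\pi-\arg g\in(0,\pi)$. On the line $y=h$ we have $-gv=|g|e^{-s}/(s-ih)$, so

$$\mathrm{Im}\,Q=\mathrm{Im}\,z+\frac h{s^2+h^2}\Big(|g|e^{-s}+\frac{2Ls}{s^2+h^2}\Big).\tag{11}$$

This is positive for $s\ge0$, and therefore $J(-ih)>0$.

If $\mathrm{Re}\,z\le0$, (9) gives $|g|/y>(L+\frac14)/y^2$ for some $y<h$. If $\mathrm{Re}\,z\ge0$, (8) gives $|g|>L+\frac14$ and $h>\pi/2$. In both cases

$$|g|\,h>L+\tfrac14 .\tag{12}$$

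Since $2|s|/(s^2+h^2)\le1/h$, the expression (11) is positive for $s<0$ too. Hence *$J>0$ on the whole line $y=h$.*

For later use, let $x=-\sigma-iy$ with $\sigma\ge1$ and $0\le y\le h$. Then

$$\arg(-gv)=\arg g+y-\arctan\frac y\sigma\in\Big[\arg g,\ \pi-\arctan\frac h\sigma\Big].\tag{13}$$

## Counting the Complex Nodes

For either potential, let $N(a,g)$ be the number of zeros of the eigenfunction in the strip $0<y<h$.

**(a) $N$ is finite and locally constant on the set of eigenpairs.**

We have shown that $u/x^{l+1}$ does not vanish on the edges of the strip. The Jost asymptotics exclude zeros at its right end, locally uniformly in the eigenpair. It remains to treat the left end, $\sigma=-s\to\infty$.

In the Hulthén case $Q\to z+g$ there. In the screened Coulomb case, (13) gives $\mathrm{Im}(-gv)\ge c\,e^\sigma/\sigma^2$ with $c>0$. In both cases $\mathrm{Im}\,Q$ is bounded below by a positive constant for $\sigma\ge\sigma_0$, locally uniformly in the eigenpair.

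Take $y_0=h$ in the Hulthén case and any $y_0<h$ in the other. For $0\le y\le y_0$ and large $\sigma$, $Q$ stays in a closed sector inside the upper half-plane, and $Q^{-1/4}(Q^{-1/4})''$ is integrable in $\sigma$, uniformly in $y$. The Liouville–Green theorem [16, Ch. 6] then gives a solution, holomorphic in this half-strip, that tends to zero with its derivative along every horizontal line. Every independent solution tends to infinity along each of these lines.

On $y=0$, $J$ is positive and increasing in $\sigma$, so $u$ is not the decaying solution. By (6), $J\to+\infty$ on every line $y\le y_0$. Together with the result on $y=h$, this shows that $J$ is eventually positive on every line $0\le y\le h$.

The sets $\{y\in[0,h]:J(-\sigma-iy)>0\}$ are open, increase with $\sigma\ge\sigma_0$, and cover $[0,h]$. By compactness, $J>0$ on a whole vertical segment. This persists for nearby eigenpairs, and by (6) there are no zeros to the left of that segment. The argument principle on the remaining rectangle proves (a).

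**(b) If $a$ stays bounded in $\Omega$ and $|g|\to\infty$ along a sequence of eigenpairs, then $N\to\infty$.**

For any $g'$ with $|g'|\to\infty$, rescaling (1) gives

$$g'^{\,l+1}\varphi(\xi/g';a,g')\to(2l+1)!\,\sqrt\xi\,\mathcal J_{2l+1}(2\sqrt\xi)$$

locally uniformly in $\xi$, where $\mathcal J$ is the Bessel function. The limit has simple positive zeros $\xi_1<\xi_2<\cdots$ and is not square integrable on any ray.

We first show that

$$\mathrm{Im}\,z=o(|g|)\,\mathrm{Im}\,g .\tag{14}$$

This is trivial when $\mathrm{Re}\,a=0$. Otherwise (6) gives $\mathrm{Im}\,z/\mathrm{Im}\,g=\int_0^\infty v|u|^2\big/\int_0^\infty|u|^2$. Put $\psi(t)=g^{l+1}u(t/|g|)$ and use $v\le1/x$. For every $\lambda>0$,

$$\frac{\mathrm{Im}\,z}{|g|\,\mathrm{Im}\,g}\le\frac1\lambda+\frac{\int_0^\lambda|\psi|^2\,dt/t}{\int_0^\infty|\psi|^2\,dt}.$$

The last numerator stays bounded. By Fatou's lemma, the denominator tends to infinity along any subsequence on which $\arg g$ converges. This proves (14).

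Now fix $m$. Far along the sequence, move $g'$ from $g$ to $i|g|$ along the shorter arc of $|g'|=|g|$. The regular solution has zeros $x_k=(\xi_k+o(1))/g'$, $k\le m$, which move continuously.

On this arc $\mathrm{Im}\,g'\ge\mathrm{Im}\,g$. By (14), $v(s)\,\mathrm{Im}\,g'>\mathrm{Im}\,z$ for $0<s\le(\xi_m+1)/|g|$. Integrating (6) from the origin gives $J>0$ for real $0<|s|\le(\xi_m+1)/|g|$. So the $x_k$ never meet the real axis. They lie below it for $g'=i|g|$, and hence also for $g'=g$.

They also lie above the line $y=h$. This is clear in the Hulthén case. In the other case, (12) gives $|\mathrm{Im}\,x_k|\le(\xi_kh+o(1))/|g|=o(h)$. Thus $N\ge m$, which proves (b).

## The Weak Screening Limit

We now construct $g_j$ for large complex $a$. Let $T=4\pi$ for the Hulthén potential and $T=\infty$ for the screened Coulomb potential. Fix $0<A<T/2$ and $0<\eta<1/4$. Let

$$\Pi=\{\mathrm{Re}\,a>-1/2,\ |a|>a_*\}$$

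with $a_*$ large, and let $|\nu-n|\le1/2$.

Write the superpotential in the variable $\rho$ as $1+p$. Then $p'=2p+p^2-q$, where $q=L/\rho^2-2\nu f(\epsilon\rho)/\rho$. We solve this through

$$p(\rho)=\int_\rho^{\rm end}e^{-2(t-\rho)}\big(q(t)-p(t)^2\big)\,dt\tag{15}$$

on two kinds of path:

- the real segment $[\rho_1,R]$, with $R$ an integer, for all complex $|\epsilon|\le A/R$;
- for $a\in\Pi$, the real segment $[\rho_1,A|a|]$ followed by the infinite ray of direction $e^{-i(\arg\epsilon)/2}$.

The images $x=\epsilon\rho$ of these paths stay away from the poles of $f$, and $f$ is uniformly bounded on them. Choose $\rho_1$ so large that $|q|\le\eta/2$ on all the paths and that it exceeds the zeros of $\Lambda_j$. The kernel of (15) has norm at most 1, so (15) is a contraction on $|p|\le\eta$.

Call the solutions $p_R$ and $p_\infty$. The first is holomorphic in $(\nu,\epsilon)$. The second gives a solution that decays along the ray, and is therefore a multiple of $F$.

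Two such solutions satisfy $(p-\tilde p)'=(2+p+\tilde p)(p-\tilde p)$ on a common segment $[\rho_1,R]$. Hence

$$|p(\rho_1)-\tilde p(\rho_1)|\le Ce^{-\beta R},\qquad\beta=2(1-\eta).\tag{16}$$

Normalize $\varphi\sim\rho^{l+1}$, and let $M_R$ and $M_\infty$ be the values of $\partial_\rho\varphi+(1+p)\varphi$ at $\rho_1$. Then $M_\infty$ equals $D$ up to a nonvanishing factor.

Compare these functions, by (16), with one of fixed large cutoff. It follows that as $R\to\infty$, respectively $|a|\to\infty$, they converge uniformly to the corresponding Coulomb function. That function is $1/\Gamma(l+1-\nu)$ times a nonvanishing factor.

By Rouché's theorem, each has exactly one zero in $|\nu-n|\le1/2$. These zeros $\nu_R$, $\nu_\infty$ are simple and tend to $n$. By (16),

$$|\nu_R-\nu_{R-1}|\le Ce^{-\beta R},\qquad|\nu_\infty-\nu_R|\le Ce^{-\beta R}\qquad(|\epsilon|\le A/R).\tag{17}$$

For large real $a$, the eigenfunction has $j$ nodes in $(0,\rho_1)$ and none beyond. So $2a\nu_\infty$ is the holomorphic continuation of $g_j$ to $\Pi$.

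**The remainder estimate.** We use a telescoping argument of the kind familiar in Gevrey asymptotics. Let $w=1/(a+1)$ and $0<A''<A'<A$. For $R_0$ large, put $\Delta_{R_0}=\nu_{R_0}$ and $\Delta_R=\nu_R-\nu_{R-1}$ for $R>R_0$. Each $\Delta_R$ is holomorphic and $O(e^{-\beta R})$ on $|w|\le A'/R$. Let $\Delta_R^{[m]}$ be its Taylor polynomial in $w$ of degree less than $m$.

By Cauchy's inequalities, the quantity $Ce^{-\beta R}(R|w|/A'')^m$ bounds $|\Delta_R-\Delta_R^{[m]}|$ when $R|w|\le A''$, and bounds $|\Delta_R^{[m]}|$ when $R|w|>A''$. Let $R_*$ be the last $R$ of the first kind. By (17), $|\nu_\infty-\nu_{R_*}|$ obeys the same bound with $R=R_*+1$. Summing over $R$,

$$\Big|\nu_\infty-\sum_R\Delta_R^{[m]}\Big|\le C\,\kappa^m\,m!\,|w|^m\quad\text{on }\Pi,\qquad\kappa=\frac1{\beta A''},\tag{18}$$

with $C$ independent of $m$. The choices of $A,A'',\eta$ allow any $\kappa>1/T$.

**The coefficients.** For small $\epsilon>0$, truncate the series generated by (2) at order $K$, obtaining $\nu^{(K)}$ and $u^{(K)}$. All derivatives of $f$ are bounded on the positive axis. So $u^{(K)}$ solves the equation up to a residual bounded by $\epsilon^{K+1}\rho^le^{-\rho}$ times a polynomial. The true eigenfunction is $O(e^{-\rho/2})$, uniformly in $\epsilon$. Green's identity gives

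$$(\nu_\infty-\nu^{(K)})\int_0^\infty f(\epsilon\rho)\,u\,u^{(K)}\,\frac{d\rho}\rho=O(\epsilon^{K+1}).$$

The integral tends to its nonzero Coulomb value. Thus the series in (18) is $\sum\nu_k\epsilon^k$, re-expanded in $w$.

**(c) $N(a,g_j(a))=j$ for $a=|a|e^{i\pi/4}$ with $|a|$ large.**

Here $z=i|a|^2$ and $g\sim2na$, so the Hulthén eigenpair satisfies (I). Let $S$ be the square $|s|,|y|\le\lambda/|a|$, with $\lambda$ large and fixed.

In the part of the strip outside $S$ with $s\ge-1$, we have $|Q-z|\le C|a|^2/\lambda$. For $s\le-1$ we have $|L/x^2|\le L$, and either $gv=O(|a|)$ (Hulthén) or (13) holds. So $\mathrm{Im}\,Q>0$ everywhere in the strip outside $S$.

On $S$, the rescaled eigenfunction converges to a multiple of $\rho^{l+1}e^{-\rho}\Lambda_j$. Hence $W=a\,(1+O(1/\lambda)+o(1))$ on $\partial S$, and $J>0$ there. Propagating to the left from $+\infty$ and from $\partial S$ excludes zeros in the strip outside $S$.

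Inside $S$ there are exactly $j$ zeros besides the origin. They are asymptotic to the positive zeros of $\Lambda_j$ divided by $a$, so they lie in the strip. This proves (c).

## Absence of Level Crossing

Let $\mathcal U_j$ be a union of small discs centred on $[0,\infty)$ on which $g_j$ is holomorphic. The set $(\mathcal U_j\cup\Pi)\cap\Omega$ is connected. By (a) and (c), $N(a,g_j(a))=j$ on it.

For $a\in\Omega$, let $d_m(a)$ be the number of zeros of $D(a,\cdot)$ with $N=m$, counted with multiplicity. By (7), $D(a,\cdot)\not\equiv0$. By (b), the zeros with $N=m$ stay in a fixed disc while $a$ stays bounded. Rouché's theorem and (a) then make $d_m$ locally constant, hence constant on $\Omega$.

Let $a\to1$ within $\Omega$. The zeros of $D(a,\cdot)$ in a fixed large disc are then finitely many of the simple zeros $g_j(a)$, and $g_j$ carries the label $j$. Hence $d_m=1$.

So for every $a\in\Omega$ there is exactly one zero with label $j$, and it is simple. It depends continuously on $a$ and continues $g_j$. Reflection in the real axis extends it to the closed half-plane $\mathrm{Re}\,a\ge0$.

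The zero is simple on the imaginary axis too, and $D$ is holomorphic across that axis. The implicit function theorem therefore continues $g_j$ to a neighbourhood of the closed half-plane. By compactness, this neighbourhood and $\Pi$ together contain a half-plane $\mathrm{Re}\,a>-2\gamma$. This proves (i).

## Summation of the Series

We use Nevanlinna's theorem in the form given by Sokal [17]. Suppose that $Y(w)$ is holomorphic for $\mathrm{Re}(1/w)>\alpha>0$ and satisfies there, for all $m$,

$$\Big|Y-\sum_{k<m}Y_kw^k\Big|\le C\kappa^mm!\,|w|^m .$$

Then $\hat Y(t)=\sum Y_kt^k/k!$ continues holomorphically to $\mathrm{dist}(t,[0,\infty))<1/\kappa$. It is $O(e^{\alpha|t|})$ on every narrower region of this form, and $wY(w)=\int_0^\infty e^{-t/w}\hat Y(t)\,dt$.

Take $Y=(a+1)(g_j-2na-c_0)$ and $\alpha=1-\gamma$. On $\Pi$ the hypothesis follows from (18), after an arbitrarily small increase of $\kappa$. On the rest of $\mathrm{Re}\,a>-\gamma$, $Y$ is bounded by the previous section and $|w|$ is bounded below. The hypothesis then holds with a larger $C$, because $k!/m!\le1/(m-k)!$.

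The term $a^{-m}$ of $wY$ contributes $e^tt^{m-1}/(m-1)!$ to $\hat Y$. So $\hat Y=e^tB$, and (ii) follows.

To obtain (4) we apply the classical passage from Laplace integrals to factorial series, due to Watson, Nevanlinna and Nörlund (see [18]). Put $t=-\ln(1-\zeta)$. Since $t^m/m!=\sum_k{k\brack m}\zeta^k/k!$, eq. (3) becomes

$$g_j-2na-c_0=\int_0^1(1-\zeta)^a\,\Phi(\zeta)\,d\zeta,\qquad\Phi=e^tB(t)=\sum_{k\ge1}\frac{b_k\,\zeta^{k-1}}{(k-1)!}.\tag{19}$$

The disc $|\zeta|<1$ is mapped into $\mathrm{Re}\,t>-\ln2$, $|\mathrm{Im}\,t|<\pi/2$. This region lies within distance $2<T$ of $[0,\infty)$. So $\Phi$ is holomorphic in the disc, and the bound on $\hat Y$ with Cauchy's estimate gives $|\Phi'(\zeta)|\le C|1-\zeta|^{\gamma-2}$.

Integrating over $|\zeta|=1-1/k$ shows that $|b_k|/(k-2)!\le Ck^{1-\gamma}$. This is the bound stated in (iii), and it justifies integrating (19) term by term. The result is (4), which proves (iii).

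For (iv), note that $g_j(\sqrt z)$ is holomorphic off the negative axis and is $O(|z|^{1/2})$ at infinity. Cauchy's formula gives

$$g_j(a)=g_j(0)+\frac{2a^2}\pi\int_0^\infty\frac{\mathrm{Im}\,g_j(ik)}{k\,(k^2+a^2)}\,dk .\tag{20}$$

By (7) the density is positive, so $g_j$ is an increasing concave function of $a^2$. Together with $g_j=2na+O(1)$, this gives $dg_j/d(a^2)\ge c/(1+a)$ for some $c>0$.

Let $g^{(K)}$ be the truncated right side of (4). Then

$$|g_j(a_K)-g_j(a)|\le|g_j(a_K)-g^{(K)}(a_K)|\le CK^{-\gamma}\prod_{k=1}^{K+1}\frac k{a_K+k}.$$

The first step is an equality when $a_K$ solves the truncated equation. If there is no solution, it follows from $g_j(0)\le2/\delta<g^{(K)}(0)$. The second step is the tail estimate from (iii).

Both $a$ and $a_K$ equal $1/(n\delta)+O(1)$, uniformly in $K$. Hence $|a_K^2-a^2|\le C\delta^{-1}|g_j(a_K)-g_j(a)|$, and (5) follows. This completes the proof of the theorem.

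## Comments

The variational estimates of [1] for these two potentials are replaced by the exact rule (4). It covers states with any number of nodes, and its coefficients need only rational arithmetic. For the Hulthén $s$ waves it reduces to the known $2/\delta=2na+n^2$.

The $c_k$ follow from the energy series of [3,4] by formal reversion. The theorem therefore shows that those series determine the exact levels all the way to threshold, and supplies a summation with proved convergence. Eq. (20) also shows that, at fixed range of the potential, every excited energy is a concave function of the coupling. The variational principle gives this directly only for the lowest level of each $l$.

The constants $C$ and $\gamma$ depend on the level, and we have not evaluated them. The truncations $E_K$ need not be upper bounds. The Morse potential, also treated in [1], has no Coulomb limit and is not covered.

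## A new series for the critical screening

Because the half-plane of holomorphy extends past the imaginary axis, eqs. (3) and (4) hold at $a=0$. For every level of either potential,

$$\frac2{\delta_c}=c_0+\int_0^\infty B(t)\,dt=\sum_{k=0}^\infty\frac{b_k}{k!}=c_0+c_1+\frac{c_1+c_2}2+\frac{2c_1+3c_2+c_3}6+\cdots .$$

The series converges absolutely, with remainder $O(K^{-\gamma})$ after $K$ terms. For the ground state of the screened Coulomb potential it begins $2-\frac12+\frac14+\cdots$. The screening at which a state ceases to be bound is thus given by a convergent sum of rational numbers, all computed at zero screening.
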